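\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathfrak{o}_K}
\newcommand{\OF}{\mathfrak{o}_F}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\MF}{\mathfrak{M}}
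\newcommand{\JF}{\mathfrak{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\epx}[1]{\mathsf{e}\left[#1\right]}
\newcommand{\Matx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\title{Hermitian plus spaces for every level, degree and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field of discriminant $-D$. Vu proved that the special Hermitian Jacobi forms of index one and level $N$ correspond bijectively to a plus space of level $DN$, provided that $N$ is prime to $D$. We prove this for every $N$ and every nebentypus. The result holds more generally in every degree, for every vector-valued weight and over every CM field. We also determine the special Jacobi forms of every scalar index in terms of plus forms. As an application, we obtain the Hermitian Maa\ss\ lift over an imaginary quadratic field for all levels and characters.
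\end{abstract}

\maketitle

\section{Introduction}

The classical construction of the Saito--Kurokawa lift passes through an isomorphism between Kohnen's plus space and Jacobi forms of index one \cite{EZ}. Ibukiyama extended this isomorphism to higher degree \cite{Ib92} and recently to all levels, characters and vector-valued weights \cite{Ib26}. Versions over totally real fields are due to Hiraga--Ikeda \cite{HI} and Su \cite{Su}.

The Hermitian counterpart begins with the work of Kojima \cite{Ko} for $\Q(i)$. Let $K$ be an imaginary quadratic field with discriminant $-D$ and quadratic character $\chi$. The Hermitian Maa\ss\ lift of level $N$ is a composition
\begin{equation}\label{eq:chain}
\MF_{k-1}(DN,\chi)\longrightarrow \MF^+_{k-1}(DN,\chi)\longrightarrow \JF^*_{k,1}(N)\longrightarrow \MF^*_k(N).
\end{equation}
Here $\MF^+_{k-1}$ is a plus space, defined by the vanishing of certain Fourier coefficients. The space $\JF^*_{k,1}$ consists of the \emph{special} Jacobi forms, whose coefficients depend only on the discriminant, and $\MF_k^*$ is the Maa\ss\ space of degree two.

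Krieg \cite{Kr} proved that the middle arrow is an isomorphism for $N=1$. Related results on vector-valued forms for $\SL_2(\Z)$ are in \cite{BB} and \cite{Zh}. Berger and Klosin \cite{BK}, working with class number one, constructed the last arrow for all $N$ and the middle one on certain oldforms. Vu \cite[Theorem 5.1]{Vu} then established the middle isomorphism for every $N$ prime to $D$. For higher index, Haverkamp \cite{Ha} defined an Eichler--Zagier map to elliptic modular forms, and Anamby--Das \cite{AD} studied its injectivity at level one.

In this paper we remove the condition $(D,N)=1$ and allow a nebentypus:
\[
\JF^*_{k,1}(N,\psi)\cong \MF^+_{k-1}(DN,\chi\psi)\qquad\text{for every $N$ and every $\psi$ modulo $N$.}
\]
This is one case of our main result, Theorem \ref{thm:main}, which describes the special Jacobi forms of any degree, level, character, weight and scalar index over any CM field. For an imaginary quadratic field and index $m$, it says the following in every degree.
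\begin{enumerate}
\item If every prime factor of $m$ divides $N$, in particular if $m=1$, then the special Jacobi forms correspond bijectively to the whole plus space.
\item If $m$ has a prime factor that splits in $K$ and does not divide $N$, then there is no nonzero special Jacobi form.
\item In the remaining cases, after an explicit reduction of the index, the special Jacobi forms correspond to the plus forms that satisfy one trace condition for each inert prime $p\nmid N$ dividing $m$ to an odd power.
\end{enumerate}
The hypothesis in (i) is necessary already in degree one (Remark \ref{rem:sharp}). We also construct the outer arrows of \eqref{eq:chain} for all levels, characters and class numbers. Matrix indices are not considered.

Vu checks the transformation law for every element of $\Gamma_0(N)$ by evaluating Gauss and Sali\'e sums, with a case analysis at the prime $2$. Such a computation is hard to extend to higher degree or to general dyadic fields. We prove instead that the translates of a plus form span a space that is stable under the whole group of level $N$. In degree one, this needs only that $\chi$ is primitive and that one residue class is missing from the Fourier expansion at each ramified prime. Higher degree reduces to degree one by a conjugation. The argument works in an arbitrary representation, so we can apply it to a plus form and a theta functional simultaneously. This yields the graph of the required intertwining map.

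Section \ref{sec:forms} defines the spaces and the map between them. Section \ref{sec:plus} proves the stability statement, and section \ref{sec:index} reduces the index. The main theorem and the Maa\ss\ lift are in section \ref{sec:main}. Section \ref{sec:hecke} treats Hecke operators.

\section{Hermitian modular forms, Jacobi forms and the plus space}\label{sec:forms}

Let $F$ be a totally real field and $K$ a totally imaginary quadratic extension of $F$, with rings of integers $\OF$ and $\OK$. We write $\Nm$ and $\Tr$ for the norm and trace of $K/F$. Let $\fd$ be the different of $K/F$, let $\fD=\Nm\fd$, and let $\fd_F$ be the different of $F/\Q$. The quadratic idele class character $\chi=\prod_v\chi_v$ of $K/F$ has finite conductor $\fD$. Put $\chi_\fD=\prod_{\fp\mid\fD}\chi_\fp$. For $F=\Q$, the restriction of $\chi_\fD$ to integers prime to $D$ is the Dirichlet character of $K$.

A choice of CM type identifies $K_\infty=K\otimes\mathbb{R}$ with $\C^{[F:\Q]}$. For $x=(x_j)\in K_\infty$ put $\epx{x}=\exp(2\pi i\sum x_j)$ and $\Pi(x)=\prod x_j$. The conjugate transpose of a matrix $a$ is $a^*$. All groups act on functions and modules from the right.

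\subsection{Hermitian modular forms}

Fix $n\ge1$. We use the matrices
\[
J=\Matx{0&-1\\1&0},\quad u(S)=\Matx{1&S\\0&1},\quad u^-(S)=\Matx{1&0\\S&1},\quad t(a)=\Matx{a&0\\0&a^{*-1}},
\]
where $S$ is Hermitian and the size of the blocks is clear from the context. The group $\mathbf G=\{\gamma\in\GL_{2n}(K):\gamma^*J\gamma=J\}$ is generated by $J$, the $u(S)$ and the $t(a)$. The blocks of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathbf G$ satisfy
\[
ab^*=ba^*,\qquad cd^*=dc^*,\qquad ad^*-bc^*=1.
\]
Let $H$ be the lattice of Hermitian matrices in $M_n(\OK)$. Let $\Lambda$ be the lattice of Hermitian $T\in M_n(K)$ with $\epx{\tr TS}=1$ for all $S\in H$.

Fix any nonzero ideal $\fN\subset\OF$ and put
\[
\Gamma=\{\gamma\in\mathbf G\cap M_{2n}(\OK):c\equiv0\bmod\fN\}.
\]
We need the subgroups
\[
U=u(H),\qquad P=\{\gamma\in\Gamma:c=0\}=t(\GL_n(\OK))U,\qquad G=\{\gamma\in\SL_2(\OF):c\in\fN\},
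\]
where $G$ is embedded in $\Gamma$ through the coordinates $1$ and $n+1$. Fix a character $\psi$ of $\Gamma$ of finite order that is trivial on $U$.

A \emph{weight} is a finite-dimensional rational representation $\rho$ of the complex group $\GL_n(K_\infty)^2$. It defines an action
\[
(f|_\rho\gamma)(\tau)=\rho(c\tau+d,\bar c\tau^t+\bar d)^{-1}f(\gamma\tau)
\]
on vector-valued functions on $\mathbb H_n=\{\tau\in M_n(K_\infty):(\tau-\tau^*)/2i>0\}$. The scalar weight $k$ has the factor $\Pi(\det(c\tau+d))^k$, and $\rho+1$ denotes the tensor product of $\rho$ with the weight $1$.

Let $\cV$ be the space of holomorphic $f$ such that every $f|_\rho\gamma$, $\gamma\in\mathbf G$, has an expansion $\sum_{T\ge0}a(T)\epx{\tr T\tau}$ over a lattice of Hermitian matrices in $M_n(K)$. We call $f$ \emph{cuspidal} if only $T>0$ occur. Modular forms are the elements of $\cV$ that transform by a character under a congruence subgroup. We make $\cV$ a $\Gamma$-module by
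\begin{equation}\label{eq:twist}
f\gamma=\psi(\gamma)^{-1}f|_\rho\gamma .
\end{equation}

\subsection{Hermitian Jacobi forms}

An \emph{index} is a pair $(s,\fa)$, with $s\in F$ totally positive and $\fa$ a fractional ideal of $K$, such that $\fm=s\,\Nm(\fa)\,\fd_F$ is integral. For $F=\Q$ the classical index $m$ is $(m,\OK)$. Let $\fa^\vee$ be the dual of $\fa$ under the pairing $\epx{s\Tr(\bar xx')}$, and put $\fL=\fm\fD$. Then
\begin{equation}\label{eq:dual}
\fa^\vee=\fa(\fm\fd)^{-1},\qquad s\,\Nm(\fa^\vee)=(\fd_F\fL)^{-1},\qquad \fL\fa^\vee\subset\fa .
\end{equation}
Put
\[
A=\fa^\vee/\fa,\qquad \Gamma'=\{\gamma\in\Gamma:b\equiv0\bmod\fL\}.
\]
Each $x\in A^n$ defines a character $q_x(S)=\epx{s\,x^*Sx}$ of $H/\fL H$. By a \emph{fibre} we mean a nonempty fibre $C\subset A^n$ of $x\mapsto q_x$, and we write $q_C$ for its character.

Let $z$ be a column and $w$ a row, each with $n$ entries in $K_\infty$. For $\gamma\in\mathbf G$ and $\lambda,\mu\in K^n$, the Jacobi action of weight $\rho$ is
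\begin{align*}
\phi|\gamma&=\epx{-s\,w(c\tau+d)^{-1}cz}\rho(c\tau+d,\bar c\tau^t+\bar d)^{-1}\phi\bigl(\gamma\tau,(\tau c^*+d^*)^{-1}z,w(c\tau+d)^{-1}\bigr),\\
\phi|[\lambda,\mu]&=\epx{s(\lambda^*\tau\lambda+\lambda^*z+w\lambda)}\phi(\tau,z+\tau\lambda+\mu,w+\lambda^*\tau+\mu^*).
\end{align*}
These operators satisfy the usual relation of the Jacobi group,
\begin{equation}\label{eq:comm}
\begin{gathered}
{[\lambda,\mu]}\,\gamma=\epx{s\kappa}\,\gamma\,[a^*\lambda+c^*\mu,\ b^*\lambda+d^*\mu],\\
\kappa=\lambda^*ab^*\lambda+\mu^*cd^*\mu+\Tr(\lambda^*bc^*\mu).
\end{gathered}
\end{equation}

Put $\mathsf E_x=\epx{s(x^*\tau x+x^*z+wx)}$ and $\theta_x=\sum_{x'\in x+\fa^n}\mathsf E_{x'}$. Fourier expansion in $(z,w)$ shows that a holomorphic $\phi$ is fixed by all $[\lambda,\mu]$ with $\lambda,\mu\in\fa^n$ if and only if
\begin{equation}\label{eq:theta}
\phi=\sum_{x\in(\fa^\vee)^n}f_x(\tau)\mathsf E_x=\sum_{x\in A^n}f_x\theta_x
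\end{equation}
with holomorphic functions $f_x$ depending only on $x\bmod\fa^n$. The $f_x$ are unique.

\begin{defn}
The space $\JF(s,\fa)$ of \emph{Jacobi forms} of weight $\rho+1$, level $\fN$ and character $\psi$ consists of the functions \eqref{eq:theta} with all $f_x\in\cV$ that satisfy $\phi|\gamma=\psi(\gamma)\phi$ in weight $\rho+1$ for all $\gamma\in\Gamma$. Such a form is \emph{cuspidal} if all $f_x$ are. It is \emph{special} if $f_x$ is constant on each fibre. The special forms make up $\JF^*(s,\fa)$.
\end{defn}

Thus $\phi$ is special exactly when its coefficient at $\epx{\tr T\tau+s(x^*z+wx)}$, for $T\in\Lambda$ and $x\in(\fa^\vee)^n$, depends only on $T-sxx^*$.

\subsection{Theta decomposition}

Let $\cT$ be the span of the $\theta_x$, with the action of weight $1$. We declare the $\theta_x$ orthonormal. For $\lambda,\mu\in(\fa^\vee)^n$ we have
\begin{equation}\label{eq:heis}
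\theta_x|[\lambda,\mu]=\epx{s\Tr(x^*\mu)}\theta_{x+\lambda},
\end{equation}
which depends only on the classes of $\lambda$ and $\mu$ in $A^n$. Let $\cW$ be the dual of $\cT$, with orthonormal dual basis $\delta_x$. An invertible operator $\gamma$ of $\cT$ acts on $\cW$ by $(v\gamma)(\theta)=v(\theta|\gamma^{-1})$. In particular, $\delta_xu(S)=q_x(S)^{-1}\delta_x$. Put
\[
\Theta=\sum_{x\in A^n}\theta_x,\qquad \one=\sum_{x\in A^n}\delta_x,\qquad \one_C=\sum_{x\in C}\delta_x,
\]
and let $\cR\subset\cW$ be the span of the $\one_C$. We need only the following classical facts.

\begin{lm}\label{lm:theta}
\begin{enumerate}
\item $\cT$ is stable under $\Gamma$, and each $\gamma\in\Gamma$ acts by a scalar multiple of a unitary operator.
\item There is a character $\nu$ of $\Gamma'$ with $\Theta|\gamma=\nu(\gamma)\Theta$ and $\one\gamma=\nu(\gamma)^{-1}\one$.
\item On $G\cap\Gamma'$ we have $\nu(\gamma)=\chi_\fD(d)$.
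\end{enumerate}
\end{lm}

\begin{proof}
(i) Consider the span of all sums of $\mathsf E_x$ over cosets of lattices in $K^n$. It is stable under the $u(S)$ and $t(a)$, and under $J$ by Poisson summation. Hence it is stable under $\mathbf G$. Its subspace fixed by the $[\lambda,\mu]$ with $\lambda,\mu\in\fa^n$ is $\cT$, and $\Gamma$ preserves this subspace by \eqref{eq:comm}. The operators \eqref{eq:heis} are unitary and act irreducibly on $\cT$, and $\gamma$ normalizes them up to scalars of modulus one. By Schur's lemma, the product of $\gamma$ and its adjoint is a scalar.

(ii) For $\gamma\in\Gamma'$, formulas \eqref{eq:dual} and \eqref{eq:comm} give $[\lambda,0]\gamma=\gamma[a^*\lambda,0]$ on $\cT$, and $a$ is invertible modulo $\fL$. So $\gamma$ preserves the lines $\C\Theta$ and $\C\one$ of vectors fixed by all $[\lambda,0]$. The two characters are inverse to each other because $\one(\Theta)\neq0$.

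(iii) Restriction to diagonal $\tau$ and $z=w=0$ reduces us to $n=1$. We may assume $d\ne0$, since otherwise $\fL=\OF$ and we can replace $\gamma$ by $\gamma u(1)$. Write $\gamma\tau=b/d+\tau/(d(c\tau+d))$ and let $\tau$ tend to $0$ along the diagonal imaginary axis. The limit of $\Theta(\gamma\tau,0,0)/\Theta(\tau,0,0)$ is
\[
\nu(\gamma)\Pi(d)=\sum_{x\in\fa^\vee/d\fa^\vee}\epx{sb\,\Nm(x)/d}.
\]
Since $d$ is prime to $b$ and to $\fL$, this is a product, over $\fp^e\,\|\,d$, of sums $\sum_{x\in\OK/\fp^e\OK}\eta(\Nm x)$. Here $\fp$ is unramified and $\eta$ is a primitive additive character of $\OF/\fp^e$. Such a Gauss sum equals $|\OF/\fp^e|$ if $\fp$ splits and $(-1)^e|\OF/\fp^e|$ if $\fp$ is inert. Hence $\nu(\gamma)=\prod_{v\nmid\fD}\chi_v(d)$, archimedean places included. This is $\chi_\fD(d)$ by the product formula.
\end{proof}

The proof of (i) also shows that, for $\gamma\in\mathbf G$, the coefficients of the $\mathsf E_x$ in $\phi|\gamma$ span the same space as the $f_x|_\rho\gamma$. So the requirement $f_x\in\cV$ is the usual condition at the cusps.

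To a function \eqref{eq:theta} with $f_x\in\cV$, attach the linear map $\iota_\phi:\cW\to\cV$ given by $\delta_x\mapsto f_x$. Since $(f\theta)|\gamma=(f|_\rho\gamma)(\theta|\gamma)$, we have
\begin{equation}\label{eq:iota}
\iota_{\phi|\gamma}(v\gamma)=\iota_\phi(v)|_\rho\gamma\qquad(\gamma\in\Gamma).
\end{equation}
Therefore $\phi$ is a Jacobi form if and only if $\iota_\phi$ is a $\Gamma$-homomorphism for the action \eqref{eq:twist}. It is special if and only if, in addition, $\iota_\phi$ vanishes on $\cR^\perp$.

\subsection{The injection into the plus space}

\begin{defn}
Let $\MF(s,\fa)$ be the space of modular forms of weight $\rho$ and character $\psi\nu^{-1}$ on $\Gamma'$. The \emph{plus space} $\MF^+(s,\fa)$ consists of those $h=\sum a(T)\epx{\tr T\tau}$ in $\MF(s,\fa)$ such that
\[
a(T)=0\quad\text{unless}\quad T\equiv-sxx^*\bmod\Lambda\ \text{ for some }x\in(\fa^\vee)^n .
\]
\end{defn}

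For a plus form $h$ and a fibre $C$, let $h_C$ be the part of the Fourier series with $T\equiv-sxx^*$, $x\in C$. Then $h=\sum h_C$ and $h_Cu(S)=q_C(S)^{-1}h_C$. Each $h_C$ is a linear combination of translates of $h$, so it lies in $\cV$. Define
\begin{equation}\label{eq:lift}
\phi_h=\sum_C\frac{h_C}{|C|}\sum_{x\in C}\theta_x .
\end{equation}

\begin{prop}\label{prop:inj}
The Eichler--Zagier map $\cE\phi=\sum_{x\in A^n}f_x$ sends $\JF(s,\fa)$ into $\MF^+(s,\fa)$. If $\phi$ is special and $h=\cE\phi$, then $\phi=\phi_h$.
\end{prop}

\begin{proof}
We have $\cE\phi=\iota_\phi(\one)$, which lies in $\MF(s,\fa)$ by Lemma \ref{lm:theta}(ii). Also $f_xu(S)=q_x(S)^{-1}f_x$. Hence $h=\cE\phi$ is a plus form, with $h_C=\sum_{x\in C}f_x$.
\end{proof}

It remains to decide for which $h$ the function $\phi_h$ is a Jacobi form.

\section{The module generated by a plus form}\label{sec:plus}

Let $\fm'$ be the largest divisor of $\fm$ prime to $\fN$. We call the index \emph{reduced} if $\fm'$ is a product, possibly empty, of distinct primes that are inert in $K$. In this section the index is reduced. Then each prime $\fp\mid\fL$ is of exactly one of three types:
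\[
\text{(a) }\fp\mid\fN;\qquad \text{(b) }\fp\mid\fD\text{ and }\fp\nmid\fm\fN;\qquad \text{(c) }\fp\mid\fm'.
\]

Let $y$ be a vector in an arbitrary $\C[\Gamma]$-module such that
\begin{equation}\label{eq:eigen}
y\gamma=\nu(\gamma)^{-1}y\qquad(\gamma\in\Gamma').
\end{equation}
The kernel of reduction modulo $\fL$ is normal in $G$ and fixes $y$, by Lemma \ref{lm:theta}(iii). So $G$ acts on $y\,\C[G]$ through its image modulo $\fL$. By strong approximation for $\SL_2$, this image is $\prod_{\fp\mid\fL}G_\fp$, where for $\fp^e\,\|\,\fL$
\[
R_\fp=\OF/\fp^e,\qquad G_\fp=\{\gamma\in\SL_2(R_\fp):c\in\fN R_\fp\}.
\]
A lower triangular element of $G_\fp$ multiplies $y$ by $\chi_\fp(d)$.

If $\fp$ is of type (c), then $R_\fp$ is a field, $G_\fp=\SL_2(R_\fp)$, and $\chi_\fp$ is trivial on units. Using elements of the factor $G_\fp$, we define the \emph{trace}
\begin{equation}\label{eq:trace}
y\Sigma_\fp=yJ+\sum_{j\in R_\fp}yu(j).
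\end{equation}
The sum runs over the cosets of the lower triangular subgroup, so $y\Sigma_\fp$ is fixed by $G_\fp$. On elliptic modular forms, $\Sigma_\fp$ is the usual trace that lowers $\fL$ to $\fL\fp^{-1}$.

\begin{defn}
A vector $y$ satisfying \eqref{eq:eigen} is \emph{admissible} if
\begin{enumerate}
\item $y=\sum_Cy_C$, where $y_Cu(S)=q_C(S)^{-1}y_C$ for all $S\in H$; and
\item $y\Sigma_\fp=0$ for all $\fp\mid\fm'$.
\end{enumerate}
\end{defn}

When $\fm'=\OF$, every plus form is admissible.

\begin{lm}\label{lm:one}
The vector $\one\in\cW$ is admissible.
\end{lm}

\begin{proof}
Since $\one=\sum\one_C$, only (ii) needs proof. Let $v=\one\Sigma_\fp$. It is fixed by $u(j)\in G$ for all $j\in\fL\fp^{-1}$. By \eqref{eq:dual}, it involves only those $\delta_x$ with $\Nm(x_1)\in\fp\,\Nm(\fa^\vee)$. As $\fp$ is inert, this means $x_1\in\fp\fa^\vee$.

Take $\xi=(\xi_1,0,\dots,0)^t$ with $\xi_1\in\fp^{-1}\fa\setminus\fa$. Then $v[0,\xi]=v$. Apply a lift to $G$ of $J\in G_\fp$. By \eqref{eq:comm}, $v$ is a scalar multiple of $v[\xi,0]$. But $\xi_1\notin\fp\fa^\vee$, so these two vectors have disjoint supports. Hence $v=0$.
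\end{proof}

The next lemma takes the place of the exponential sums in \cite{Vu}. Its treatment of non-units is a local form of a step in Krieg's characterization of plus forms \cite[Section 5]{Kr}.

\begin{lm}\label{lm:rankone}
If $y$ is admissible, then $y\,\C[G]=y\,\C[G\cap U]$.
\end{lm}

\begin{proof}
Fix $\fp^e\,\|\,\fL$, write $R=R_\fp$, and let $X_\fp$ be the span of the $yu(j)$ with $u(j)\in G_\fp$. The factors $G_\fp$ commute with one another, and $G\cap U$ maps onto the product of their upper unipotent subgroups. So it suffices to show that $y\gamma\in X_\fp$ for each $\gamma\in G_\fp$.

\emph{Step 1.} If the entry $a$ of $\gamma$ is a unit, then $\gamma u(-b/a)$ is lower triangular. Thus $y\gamma$ is a multiple of $yu(b/a)$. This settles type (a), where $a$ is always a unit.

\emph{Step 2.} For the other types it suffices to show that $yJ\in X_\fp$. Indeed, suppose that $a$ is not a unit. Then $b$ is a unit, and $j=-a/b$ is not. The matrix $\gamma(u(j)J)^{-1}$ is lower triangular, so $y\gamma$ is a multiple of
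\[
yu(j)J=yJu^-(-j).
\]
Every $u(l)u^-(-j)$ has the unit $1-lj$ as its upper left entry. Hence $X_\fp u^-(-j)\subset X_\fp$ by Step 1, which proves the claim. For type (c), we have $yJ\in X_\fp$ because $y\Sigma_\fp=0$.

\emph{Step 3.} Let $\fp$ be of type (b), so that $\chi_\fp$ has conductor exactly $\fp^e$. Identify $R$ with $\fL\fp^{-e}/\fL$. Choose $x_0\in\fa^\vee$ that generates $\fa^\vee$ locally at $\fp$. By \eqref{eq:dual}, $\eta_0(j)=\epx{-sj\,\Nm(x_0)}$ is a primitive additive character of $R$. The $u(j)$ act on each $y_C$ by a character $j\mapsto\eta_0(j\,\Nm(x))$ with $x\in\OK$.

A unit $\varepsilon\in R$ with $\chi_\fp(\varepsilon)=-1$ is not a norm modulo $\fp^e$. So the character $\eta(j)=\eta_0(\varepsilon j)$ does not occur in $y$, that is, $\sum_j\eta(j)^{-1}yu(j)=0$. Multiplying by $J\sigma$, where $\sigma=\sum_{l\in R}u(l)$, we get
\begin{equation}\label{eq:relation}
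\sum_{j\in R}\eta(j)^{-1}\,yu(j)J\sigma=0 .
\end{equation}
We examine the terms.

If $j$ is a unit, then $yu(j)J\in X_\fp$ by Step 1, so the term lies in $X_\fp$.

If $j$ is a nonzero non-unit, then $e\ge2$ and $jR\supset\fp^{e-1}R$. By primitivity of $\chi_\fp$, there is $l\in R$ with $jl\in\fp^{e-1}R$ and $\chi_\fp(1+jl)=-1$. Since $j^2l=0$, we have
\[
u(j)Ju(l)=\Matx{j&jl-1\\1&l}=\Matx{1-jl&0\\-l&1+jl}u(j)J .
\]
Thus $u(l)$ multiplies $yu(j)J$ by $-1$. As $u(l)\sigma=\sigma$, the term vanishes.

If $j=0$, then $Ju(l)=u^-(-l)J$ shows that the term is $|R|\,yJ$.

Now \eqref{eq:relation} gives $yJ\in X_\fp$.
\end{proof}

To pass to degree $n$ we need representatives for $\Gamma'\backslash\Gamma$. Compare \cite[Proposition 4.1]{Ib26} in the symplectic case.

\begin{lm}\label{lm:cosets}
Let $\fc\subset\OF$ be a nonzero ideal prime to $\fL$. For each $\gamma\in\Gamma$ there are a diagonal matrix $S$ with entries in $\fc\fN$ and a matrix $S'\in\fc H$ such that $\gamma u^-(S)u(S')\in\Gamma'$.
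\end{lm}

\begin{proof}
We may assume $\fL\neq\OF$. We first choose $S$ so that $a'=a+bS$ is invertible modulo $\fL$. At primes of type (a) this is automatic.

Above a prime $\fp$ of type (b) or (c) there is a single prime $\fP$ of $K$. We use a standard argument on Lagrangian subspaces, over the field $\OK/\fP$. Choose a set $I$ such that the columns $a_i$, $i\in I$, form a basis of the column space of $a$. We claim that these columns, together with the $b_i$ for $i\notin I$, are independent. Let a row $v$ annihilate all of them. Then $va=0$, so $a(vb)^*=b(va)^*=0$. Since $vb$ is supported on $I$, this forces $vb=0$. As $(a\ b)$ has rank $n$, we get $v=0$, which proves the claim.

The claim says that one coefficient of $\det(a+bS)$, as a polynomial in the diagonal entries of $S$, is nonzero modulo $\fP$. This polynomial has degree at most one in each variable, so it is nonzero at some point of $\{0,1\}^n$. The Chinese Remainder Theorem now provides $S$.

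The matrix $a'^{-1}b$ is Hermitian. Choose $l\in\Nm(\det a')\fc$ with $l\equiv1\bmod\fL$, and put $S'=-l\,a'^{-1}b$. The upper right block of $\gamma u^-(S)u(S')$ is then $(1-l)b$.
\end{proof}

\begin{prop}\label{prop:stable}
If $y$ is admissible, then the span $X$ of the $y_C$ is stable under $\Gamma$.
\end{prop}

\begin{proof}
The characters $q_C$ are distinct, so $X=y\,\C[U]$. The group $t(\GL_n(\OK))$ lies in $\Gamma'$ and normalizes $U$. Hence $X$ is stable under $P$.

Next let $\gamma\in G$. Write an element of $U$ as $u_1u(S)$ with $u_1\in G\cap U$ and $S_{11}=0$. The lower left block of $\gamma^{-1}u(S)\gamma$ is $-c^*Sc$. It vanishes, because the block $c$ of $\gamma$ is supported in position $(1,1)$. So $\gamma^{-1}u(S)\gamma\in P$, and Lemma \ref{lm:rankone} gives
\[
y\,u_1u(S)\gamma=(y\,u_1\gamma)\,\bigl(\gamma^{-1}u(S)\gamma\bigr)\in X .
\]
Thus $X$ is stable under $G$. Conjugating by permutation matrices, we see that $X$ is stable under $u^-(S)$ for every diagonal $S$ with entries in $\fN$. By Lemma \ref{lm:cosets} and \eqref{eq:eigen}, it follows that $y\gamma\in X$ for all $\gamma\in\Gamma$. Hence $X=y\,\C[\Gamma]$.
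\end{proof}

\section{Reduction of the index}\label{sec:index}

The index $(s,\fa)$ is now arbitrary. We show that a special form is automatically invariant under larger lattices.

\begin{prop}\label{prop:descent}
Let $\fr\subset\OK$ be an ideal with $\Nm\fr\mid\fm'$, and put $\fb=\fa\fr^{-1}$. Then $\JF^*(s,\fa)\subset\JF^*(s,\fb)$. Equality holds if no prime factor of $\Nm\fr$ splits in $K$.
\end{prop}

\begin{proof}
The pair $(s,\fb)$ is an index, and $\fa\subset\fb\subset\fb^\vee=\bar\fr\fa^\vee\subset\fa^\vee$. Write $\fL=\fL_1\fL_2$, where $\fL_1$ is the largest divisor prime to $\fN$. This gives an orthogonal decomposition $A=A_1\oplus A_2$ with $\fL_iA_i=0$, and $\fb/\fa\subset A_1$. Choose $l\in\fL_1$ with $l\equiv1\bmod\fN$, and consider the matrix with scalar blocks
\[
\gamma=\Matx{l&1\\l^2-1&l}\in\Gamma .
\]
Represent $\xi\in A_1^n$ by a vector in $(\fL_2\fa^\vee)^n$. Then \eqref{eq:dual} and \eqref{eq:comm} give, on $\cT$ and on $\cW$,
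\begin{equation}\label{eq:swap}
[\xi,0]\gamma=\gamma[0,\xi],\qquad [0,\xi]\gamma=\gamma[-\xi,0].
\end{equation}
By the first identity, $\one\gamma$ is fixed by $[0,\xi]$ for all $\xi\in A_1^n$. So it is supported on $A_2^n$.

Let $\phi\in\JF^*(s,\fa)$ and $\xi\in(\fb/\fa)^n$. For $x\in A_2^n$ we have $q_{x-\xi}=q_xq_\xi=q_x$, and hence $f_{x-\xi}=f_x$. Therefore
\[
\iota_\phi(\one\gamma)=\iota_\phi(\one\gamma[-\xi,0])=\iota_\phi(\one[0,\xi]\gamma).
\]
We cancel $\gamma$ by equivariance and then separate the characters of $U$. Writing $f_C$ for the common value of the $f_x$ on a fibre $C$, we obtain
\[
f_C\sum_{x\in C}\bigl(1-\epx{-s\Tr(x^*\xi)}\bigr)=0 .
\]
Each nonzero summand has positive real part. So $f_x\ne0$ implies $\epx{s\Tr(x^*\xi)}=1$, that is, $\phi|[0,\xi]=\phi$. The second identity in \eqref{eq:swap} then gives $\phi|[-\xi,0]=\phi$. Thus $\phi$ has index $(s,\fb)$. It remains special, because for $x\in(\fb^\vee)^n$ neither $f_x$ nor $q_x$ depends on which of the two indices we use.

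Conversely, let $\phi\in\JF^*(s,\fb)$. Then $\phi\in\JF(s,\fa)$, with $f_x=0$ outside $(\fb^\vee)^n$. It is special for $(s,\fa)$ provided that the conditions $x\in(\fb^\vee)^n$, $x'\in(\fa^\vee)^n$ and $q_x=q_{x'}$ force $x'\in(\fb^\vee)^n$. Evaluating the characters on diagonal matrices gives
\[
s\,\Nm(x_i')\in s\,\Nm(x_i)+\fd_F^{-1}\subset s\,\Nm(\fb^\vee).
\]
At a non-split prime, the valuation of an element is determined by that of its norm. At the split primes, $\fa^\vee$ and $\fb^\vee$ agree by hypothesis. Hence $x_i'\in\fb^\vee$.
\end{proof}

\begin{cor}\label{cor:split}
If a prime $\fp\mid\fm'$ splits in $K$, then $\JF^*(s,\fa)=0$.
\end{cor}

\begin{proof}
Let $\fp\OK=\fP\bar\fP$ and $\fp^e\,\|\,\fm$, and let $\phi$ be special. Proposition \ref{prop:descent} with $\fr=\bar\fP^e$ shows that $f_x=0$ outside $(\fP^e\fa^\vee)^n$. With $\fr=\fP^e$ it shows that $f_{x+\xi}=f_x$ for $\xi\in(\fa\fP^{-e})^n$. The ideals $\fP^e\fa^\vee$ and $\fa$ have the same valuation at $\fP$, so we can choose such a $\xi$ outside $(\fP^e\fa^\vee)^n$. Then $x$ and $x+\xi$ never both lie in $(\fP^e\fa^\vee)^n$, and every $f_x$ vanishes.
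\end{proof}

\section{The isomorphism and the Hermitian Maa\ss\ lift}\label{sec:main}

We can now prove the main theorem. Recall that $\fm'$ is the part of $\fm=s\,\Nm(\fa)\fd_F$ prime to the level.

\begin{thm}\label{thm:main}
Let the CM extension $K/F$, the degree $n$, the weight $\rho$, the level $\fN$, the character $\psi$ and the index $(s,\fa)$ be as in section \ref{sec:forms}.
\begin{enumerate}
\item If $\fm'=\OF$, then $\cE:\JF^*(s,\fa)\to\MF^+(s,\fa)$ is an isomorphism, with inverse $h\mapsto\phi_h$.
\item More generally, if the index is reduced, then the same maps give an isomorphism
\[
\JF^*(s,\fa)\cong\{h\in\MF^+(s,\fa):h\Sigma_\fp=0\text{ for all }\fp\mid\fm'\},
\]
under which cusp forms correspond to cusp forms.
\item If $\fm'$ has a prime factor that splits in $K$, then $\JF^*(s,\fa)=0$. Otherwise, let $\fr\subset\OK$ be the ideal for which $\fm'/\Nm\fr$ is a product of distinct inert primes. Then $\JF^*(s,\fa)=\JF^*(s,\fa\fr^{-1})$, and \textup{(ii)} applies to the latter space.
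\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is a case of (ii), and part (iii) follows from Corollary \ref{cor:split} and Proposition \ref{prop:descent}. We prove (ii).

By Proposition \ref{prop:inj}, $\cE$ is injective on special forms. By Lemma \ref{lm:one},
\[
(\cE\phi)\Sigma_\fp=\iota_\phi(\one\Sigma_\fp)=0 .
\]

Conversely, let $h$ be a plus form whose traces vanish. Both $\one$ and $h$ are admissible. Hence so is
\[
y=(\one,h)\in\cW\oplus\cV,\qquad\text{with }y_C=(\one_C,h_C).
\]
The span of the $y_C$ is the graph of the linear map $\iota_0:\cR\to\cV$ given by $\one_C\mapsto h_C$. By Proposition \ref{prop:stable}, this graph is stable under $\Gamma$. This means that $\cR$ is stable and that $\iota_0$ is a $\Gamma$-homomorphism.

By Lemma \ref{lm:theta}(i), $\cR^\perp$ is stable too. So the orthogonal projection $\pi:\cW\to\cR$ commutes with $\Gamma$. It sends $\delta_x$ to $\one_C/|C|$ for $x\in C$, and therefore $\iota_0\circ\pi=\iota_{\phi_h}$. Thus $\phi_h$ is a special Jacobi form, and $\cE\phi_h=\sum h_C=h$.

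The assertion on cusp forms holds because each $h_C$ is a linear combination of translates of $h$.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis in (i) cannot be weakened. Take $F=\Q$, $n=1$, $\psi=1$ and index $m$, and suppose that a prime $p\mid m$ does not divide $N$. We show that $\cE(\JF^*)\ne\MF^+$ when the weight $k$ of the Jacobi forms is even and large.

Put $L=Dm$. The $\SL_2(\Z)$-module generated by $\one$ factors through $\SL_2(\Z/L)$, and $-1$ acts on it by $-1$. Any finite-dimensional module with these properties embeds in $S_{k-1}(\Gamma(L))$ for large even $k$, by the dimension formula for vector-valued cusp forms. The image $h$ of $\one$ is a plus form with every $h_C\neq0$. If the index is not reduced, Proposition \ref{prop:descent} applies with some $\fr\neq\OK$ and shows that $h\notin\cE(\JF^*)$. If the index is reduced, first redefine the factor $\SL_2(\Z/p)$ to act trivially. The resulting $h$ is still a plus form, and $h\Sigma_p=(p+1)h\ne0$.
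\end{remark}

\subsection{Imaginary quadratic fields}

In this subsection and the next, $F=\Q$ and $K$ has discriminant $-D$. Let $N$ and $k$ be any positive integers, and let $\psi$ be a Dirichlet character modulo $N$ with $\psi(-1)=(-1)^k$. (For the opposite parity, both spaces in Corollary \ref{cor:classical} are zero.) Put
\[
a_D(\ell)=|\{x\in\fd^{-1}/\OK: D|x|^2\equiv-\ell\bmod D\}|.
\]
Let $\MF^+_{k-1}(DN,\chi\psi)$ consist of the elliptic modular forms $g=\sum a_\ell(g)\epx{\ell\tau}$ of weight $k-1$ and character $\chi\psi$ on $\Gamma_0(DN)$ such that $a_\ell(g)=0$ whenever $a_D(\ell)=0$. For the other $\ell$, put $\alpha_g(\ell)=a_\ell(g)/a_D(\ell)$. Let $\JF^*_{k,1}(N,\psi)$ be the space of special Jacobi forms of degree one, weight $k$ and index one with $\phi|\gamma=\psi(d)\phi$ for $\gamma\in\Gamma_0(N)$.

\begin{cor}\label{cor:classical}
For every $N$ and $\psi$, the map
\[
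g\longmapsto\phi_g=\sum_{\substack{\ell\in\Z,\ x\in\fd^{-1}\\ \ell\ge|x|^2}}\alpha_g\bigl(D(\ell-|x|^2)\bigr)\,\epx{\ell\tau+\bar xz+xw}
\]
is an isomorphism $\MF^+_{k-1}(DN,\chi\psi)\to\JF^*_{k,1}(N,\psi)$.
\end{cor}

\begin{proof}
In degree one, $\Gamma=\OK^\times\,\Gamma_0(N)$. Extend $\psi$ to $\Gamma$ by $\psi(\zeta)=\zeta^{-k}$ for $\zeta\in\OK^\times$. Special forms satisfy $\phi|\zeta=\zeta^{-k}\phi$ automatically. Also $\nu(\zeta)=\zeta^{-1}$, so the units impose no condition on $h\in\MF(1,\OK)$. By Lemma \ref{lm:theta}(iii), $g(\tau)=h(D\tau)$ identifies $\MF^+(1,\OK)$ with $\MF^+_{k-1}(DN,\chi\psi)$. Now apply Theorem \ref{thm:main}(i).
\end{proof}

The case where $(D,N)=1$, $\psi=1$ and $|\OK^\times|$ divides $k$ is \cite[Theorem 5.1]{Vu}, up to the normalizing constant $-i\chi(N)\sqrt D$ used there.

\subsection{The Maa\ss\ lift}

Now let $n=2$. The next lemma is in \cite[Section 2]{BK} for class number one. We follow that proof, giving the first step directly.

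\begin{lm}\label{lm:gen}
$\Gamma$ is generated by $P$ and $G$.
\end{lm}

\begin{proof}
The group generated by $P$ and $G$ contains $u^-(Nxx^*)$ for every unimodular $x\in\OK^2$. These $xx^*$ span $H$, so it contains $u^-(NH)$.

Let $\gamma\in\Gamma$ have first column $\binom{\mathbf a}{\mathbf c}$, with $\mathbf a,\mathbf c\in\OK^2$. We claim that $\mathbf a+S\mathbf c$ is unimodular for some $S\in H$. This is clear if $\mathbf c=0$. Otherwise, replacing $\mathbf a$ by $\mathbf a+\mathbf c$ if necessary, we may assume that the integer $l=\mathbf c^*\mathbf a$ is nonzero. For $S$ in the lattice $H_0=\{S\in H:\mathbf c^*S\mathbf c=0\}$ we have $\mathbf c^*(\mathbf a+S\mathbf c)=l$, so only the primes $p\mid l$ matter.

The ring $\OK\otimes\Z_p$ is a product of discrete valuation rings. Over it we may change coordinates so that $\mathbf c=(0,c_2)^t$. The matrix $S=\left(\begin{smallmatrix}0&x\\\bar x&0\end{smallmatrix}\right)$ lies in $H_0\otimes\Z_p$, and $\mathbf a+S\mathbf c=(a_1+xc_2,a_2)^t$. This vector is unimodular for a suitable $x$, since $a_1,a_2,c_2$ generate the unit ideal. The Chinese Remainder Theorem in $H_0$ proves the claim.

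Multiplying $\gamma$ on the left by an element of $P$, we can now arrange $\mathbf a=(1,0)^t$. Then $c_1\in N\Z$, and an element of $u^-(NH)$ makes $\mathbf c=0$. The block $c$ now has at most one nonzero entry, $c_{22}$. The entries in rows and columns $2,4$ form an element of $\OK^\times\Gamma_0(N)$. So a conjugate of $G$ by a permutation matrix removes $c_{22}$, and the result lies in $P$.
\end{proof}

Extend $\psi$ to a character $\psi_0$ of $(\OK/N\OK)^\times$. Choose $j\in\Z$ with $\psi_0(\zeta)\zeta^{2j}=\zeta^{-k}$ for all $\zeta\in\OK^\times$, which is possible because $\psi(-1)=(-1)^k$. The character
\[
\tilde\psi(\gamma)=\psi_0(\det d)(\det\gamma)^j
\]
of $\Gamma$ is trivial on $U$, equals $(\det a)^{-k}$ on $t(a)$, and equals $\psi(d)$ on $G$. By Lemma \ref{lm:gen} it does not depend on the choices.

For $0\neq T\in\Lambda$, let $\epsilon(T)$ be the largest integer $l$ with $T/l\in\Lambda$. The \emph{Maa\ss\ space} $\MF_k^*(N,\psi)$ consists of the modular forms of weight $k$ and character $\tilde\psi$ on $\Gamma$ whose coefficients at $T\geq0$, $T\neq 0$, have the form
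\begin{equation}\label{eq:maass}
c(T)=\sum_{d\mid\epsilon(T)}\psi(d)\,d^{k-1}\alpha\bigl(D\det T/d^2\bigr)
\end{equation}
for some function $\alpha$.

\begin{thm}\label{thm:maass}
For $g\in\MF^+_{k-1}(DN,\chi\psi)$, define $c(T)$ by \eqref{eq:maass} with $\alpha=\alpha_g$, and put $c(0)=\frac12L(1-k,\psi)\alpha_g(0)$. Then
\[
g\longmapsto\Phi_g=\sum_{T\in\Lambda,\ T\ge0}c(T)\epx{\tr TZ}
\]
is an isomorphism $\MF^+_{k-1}(DN,\chi\psi)\to\MF^*_k(N,\psi)$.
\end{thm}

\begin{proof}
Given Corollary \ref{cor:classical}, the argument is the one of Maa\ss, as adapted to higher level in \cite{Ib12} and \cite{BK}. The series converges because $\alpha_g$ has polynomial growth. It transforms by $\tilde\psi$ under $P$, since $c(T)$ depends only on $\epsilon(T)$ and $\det T$.

For $m\geq1$, its $m$-th Fourier--Jacobi coefficient is
\[
m^{k-1}\sum_{ad=m}\ \sum_{b\bmod d}\psi(a)\,d^{-k}\,\phi_g\Bigl(\frac{a\tau+b}d,az,aw\Bigr).
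\]
The matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $(a,N)=1$ represent the $\Gamma_0(N)$-cosets of integral matrices of determinant $m$ with $N\mid c$ and $(a,N)=1$. Right multiplication by $\Gamma_0(N)$ permutes these cosets, so this coefficient transforms by $\psi$ in index $m$.

The zeroth coefficient is $\alpha_g(0)$ times the Eisenstein series
\[
\tfrac12L(1-k,\psi)+\sum_{\ell\ge1}\sum_{d\mid\ell}\psi(d)d^{k-1}\epx{\ell\tau}.
\]
This series has weight $k$, level $N$ and character $\psi$, unless $(k,N)=(2,1)$. In that case $\phi_g(\tau,0,0)$ has weight two and level one, so it vanishes and $\alpha_g(0)=0$.

Thus $\Phi_g$ transforms by $\tilde\psi$ under $G$, and hence under $\Gamma$ by Lemma \ref{lm:gen}. The Koecher principle gives the conditions at the cusps.

The first Fourier--Jacobi coefficient of $\Phi_g$ is $\phi_g$, so the map is injective. If $\Phi\in\MF^*_k(N,\psi)$, then its first Fourier--Jacobi coefficient is special by \eqref{eq:maass}. It equals some $\phi_g$ by Corollary \ref{cor:classical}. Then $\Phi-\Phi_g$ is a constant of positive weight, hence zero.
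\end{proof}

\subsection{The map from modular forms to plus forms}

For cusp forms and $(D,N)=1$, Vu obtains the first arrow of \eqref{eq:chain} from newform theory, following Ikeda \cite{Ik}. In general, an averaging operator followed by $\cE$ serves the same purpose.

\begin{prop}
For every CM extension, degree and reduced index, the map
\[
h\longmapsto\sum_{\gamma\in\Gamma'\backslash\Gamma}\psi(\gamma)^{-1}(h\Theta)|\gamma
\]
is a surjection $\MF(s,\fa)\to\JF^*(s,\fa)$.
\end{prop}

\begin{proof}
The sum $\phi$ is a Jacobi form, since $h\Theta$ has character $\psi$ on $\Gamma'$. By Lemma \ref{lm:theta}(i), we have $v(\Theta|\gamma)=c_\gamma\langle v,\one\gamma\rangle$ for $v\in\cW$, with constants $c_\gamma>0$. Hence
\[
\iota_\phi(v)=\sum_\gamma c_\gamma\langle v,\one\gamma\rangle\,h\gamma .
\]
The $\one\gamma$ span $\cR$ by Proposition \ref{prop:stable}, so $\phi$ is special.

If $h=\cE\phi'$ with $\phi'$ special, then $\iota_\phi=\iota_{\phi'}\circ\Xi$, where $\Xi(v)=\sum c_\gamma\langle v,\one\gamma\rangle\one\gamma$. The operator $\Xi$ is positive definite on $\cR$. So $\phi'\mapsto\phi$ is an injective endomorphism of the finite-dimensional space $\JF^*(s,\fa)$, and hence it is onto.
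\end{proof}

\section{Hecke equivariance}\label{sec:hecke}

We return to the general setting, with a reduced index. Let $a\in\GL_n(K)$ be such that $a$ and $a^{-1}$ are integral at the primes dividing $\fL\fN$. Put $t=t(a)$ and $\Gamma_t=\Gamma\cap t^{-1}\Gamma t$. Assume that $\psi(t\gamma t^{-1})=\psi(\gamma)$ on $\Gamma_t$. This holds whenever $\psi(\gamma)$ depends only on $\det d$ and $\det\gamma$.

Let $\operatorname{Av}$ denote the average over the operators $[\lambda,\mu]$ with $\lambda,\mu\in\fa^n$. On the functions below they act through a finite abelian group, and $\operatorname{Av}$ commutes with $\Gamma$ by \eqref{eq:comm}. Define
\[
\phi|T(a)=\sum_{\gamma\in\Gamma_t\backslash\Gamma}\psi(\gamma)^{-1}\operatorname{Av}(\phi|t)|\gamma,
\qquad
h|T(a)=\sum_{\gamma\in(\Gamma_t\cap\Gamma')\backslash\Gamma'}\psi(\gamma)^{-1}\nu(\gamma)\,h|_\rho t\gamma .
\]

\begin{thm}
The operator $T(a)$ preserves $\JF^*(s,\fa)$, and
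\[
\cE(\phi|T(a))=c(a)\,(\cE\phi)|T(a),\qquad\text{where}\quad c(a)=\frac{\Pi(\det a^*)}{[\fa^n:\fa^n\cap a^*\fa^n]} .
\]
\end{thm}

\begin{proof}
We have $\mathsf E_x|t=\Pi(\det a^*)\mathsf E_{a^*x}$. Averaging $\theta_x|t$ over $\mu$ retains the terms indexed by $a^*(x+\fa^n)\cap(\fa^\vee)^n$. This set is a single coset of $\fa^n\cap a^*\fa^n$, because $a$ is invertible at the primes dividing $\fL$ and $\fa^\vee$ agrees with $\fa$ at the others. Averaging over $\lambda$ then gives
\[
\operatorname{Av}(\theta_x|t)=c(a)\,\theta_{a^*x},
\]
where $a^*$ acts on $A^n$ through its reduction modulo $\fL$. In particular $\operatorname{Av}(\Theta|t)=c(a)\Theta$. It follows that $\nu(t\gamma t^{-1})=\nu(\gamma)$ on $\Gamma_t\cap\Gamma'$, so $h|T(a)$ is well defined.

Let $\phi$ be special, let $h=\cE\phi$, and put
\[
\Psi=\operatorname{Av}(\phi|t)=c(a)\sum_x(f_x|_\rho t)\,\theta_{a^*x}.
\]
Since $a^*$ permutes the fibres, $\iota_\Psi$ vanishes on $\cR^\perp$. As $\cR^\perp$ is stable under $\Gamma$, so does each $\iota_{\Psi|\gamma}$. Hence $\phi|T(a)$ is special.

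Apply Lemma \ref{lm:cosets} with an ideal $\fc$ so divisible that the matrices $u^-(S)$ and $u(S')$ there lie in $\Gamma_t$. This gives $\Gamma=\Gamma'\Gamma_t=\Gamma_t\Gamma'$. So both sums can be taken over the same representatives $\gamma\in\Gamma'$. For these, \eqref{eq:iota} gives
\[
\iota_{\Psi|\gamma}(\one)=\iota_\Psi(\one\gamma^{-1})|_\rho\gamma=c(a)\,\nu(\gamma)\,h|_\rho t\gamma .
\]
Multiplying by $\psi(\gamma)^{-1}$ and summing over $\gamma$ proves the formula.
\end{proof}

\end{document}
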